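# Operator-valued Triebel–Lizorkin spaces for all $0<p<\infty$: square functions and atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia and Xiong proved square function characterizations of the operator-valued Triebel–Lizorkin spaces $F_p^{\alpha,c}$ for $p\ge1$, and a smooth atomic decomposition for $p=1$. We extend the characterizations to all $0<p<\infty$, with optimal Sobolev regularity of the symbols when $p<1$. We extend the atomic decomposition to all $0<p\le1$, with atoms that need no additional size condition. The method also gives the atomic decomposition, with $\ell_p$ coefficients, of the noncommutative martingale Hardy spaces $\mathsf h_p^c$ for $0<p<1$.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\mathcal N=L_\infty(\mathbb R^d)\bar\otimes\mathcal M$. For $0<p<\infty$ put
$$\bar p=\min(p,1),\qquad \sigma(p)=d\big(1/\bar p-1/2\big),\qquad \langle x\rangle=1+|x|.$$
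Let $\mathcal S'_p$ be the space of continuous linear maps $\mathcal S(\mathbb R^d)\to L_{\bar p}(\mathcal M)+\mathcal M$. For a sequence $u=(u_j)_{j\ge0}$ of operator-valued functions and a weight $\omega$, write $|u_j|^2=u_j^*u_j$ and
$$[u]_p=\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{L_p(\mathcal N)},\qquad 
[u]_{p,\omega}=\Big\|\Big(\sum_j\int|u_j(\cdot+2^{-j}y)|^2\omega(y)\,dy\Big)^{1/2}\Big\|_{L_p(\mathcal N)}.$$

Fix a smooth $\varphi_0$ equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Put $\varphi=\varphi_0-\varphi_0(2\cdot)$ and $\varphi_j=\varphi(2^{-j}\cdot)$ for $j\ge1$. Put $\tilde\varphi_j=\varphi_{j-1}+\varphi_j+\varphi_{j+1}$, where $\varphi_{-1}=0$, and $\Delta_j=\varphi_j(D)$. Define
$$F=F_p^{\alpha,c}(\mathbb R^d,\mathcal M)=\{f\in\mathcal S_p':\ \|f\|_F:=[(2^{j\alpha}\Delta_jf)_j]_p<\infty\}.$$
For $p\ge1$ this is the space of [XX]. Row versions of all results follow by taking adjoints.

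### Previous results

Building on [Me, XXX, XXY], Xia and Xiong studied these spaces for $1\le p<\infty$. They showed that $(\varphi_j)$ can be replaced by general symbols with Sobolev regularity $\sigma>d/2$ [XX, Theorems 4.1, 4.2], and gave Lusin versions [XX, Theorems 4.5, 4.6]. For $p=1$ they proved a smooth atomic decomposition [XX, Theorem 5.7]. Its atoms carry an extra Bessel potential estimate, which they could not derive from the other conditions [XX, Remark 5.6].

Their proofs use duality and Calderón–Zygmund theory, and stop at $p=1$. I know of no extension to $p<1$. In that range the scalar theory [FJ, Tr] relies on pointwise maximal functions.

There is a parallel gap for martingales. Bekjan, Chen, Perrin and Yin [BCPY] proved the atomic decomposition of $\mathsf h_1^c$ and posed the problem for $p<1$. Chen, Randrianantoanina and Xu [CRX] obtained a decomposition into the larger class of *algebraic* atoms; see also [Ra]. For genuine atoms with $p<1$, their result gives only a weak form, with coefficients in $\ell_1$ instead of $\ell_p$.

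### New results

For a vector-valued symbol $m$, set $\|m\|_{H^\sigma}^2=\int\|\check m(x)\|^2\langle x\rangle^{2\sigma}dx$. Let $H$ be a separable Hilbert space, whose elements we regard as columns. Consider continuous symbols $m_j:\mathbb R^d\to H$ such that, for all $j,k\ge0$,
$$\|(m_j\varphi_k)(2^k\cdot)\|_{H^\sigma}\le A\begin{cases}2^{(k-j)\alpha_0},&k\ge j,\\ 2^{(k-j)\alpha_1},&k\le j,\end{cases}\qquad\quad \|m_j\|_H\ge A^{-1}\ \text{ on }\operatorname{supp}\varphi_j.\tag{1}$$
This covers both the discrete and the continuous square functions of [XX]; see §8.

**Theorem A.** Let $0<p<\infty$, $\alpha<\alpha_1$ and $\sigma>\sigma(p)$, and assume (1). Write $Uf=(2^{j\alpha}m_j(D)f)_j$.

(a) If $\alpha-\alpha_0>d(1/p-1)_+$, then $[Uf]_p\approx\|f\|_F$ for $f\in F$.

(b) Suppose $c1_{\{|y|<c\}}\le\omega(y)\le C\langle y\rangle^{-\lambda}$, where $c>0$ and $\lambda>2d/\min(p,2)$. If $\alpha-\alpha_0>d(1/p-1/2)_+$, then $[Uf]_{p,\omega}\approx\|f\|_F$ for $f\in F$.

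(c) Suppose (1) holds for every $\sigma$ and $\alpha_0$, with $A$ depending on them, so that the $m_j$ are Schwartz functions. Then every $f\in\mathcal S_p'$ with $[Uf]_p<\infty$ or $[Uf]_{p,\omega}<\infty$ belongs to $F$.

Rough symbols do not act on all distributions. In (a) and (b), $m_j(D)f$ means $\lim_M\sum_{k\le j+M}(m_j\tilde\varphi_k)(D)\Delta_kf$, and we prove convergence in the quasi-norm concerned. Part (b) includes the Lusin function and the $g_\lambda^*$-function.

Let $\mathcal D_k$ be the set of dyadic cubes of side $2^{-k}$, let $\mathcal D=\bigcup_{k\ge0}\mathcal D_k$, and let $x_I$ be the lower corner of $I$. For $0<p\le1$ fix integers $K\ge0$ and $L\ge-1$ with
$$K>\alpha,\qquad L+1+\alpha>d(1/p-1).$$
A *subatom* for $I\in\mathcal D_k$ is a function $a_I\in C^K(\mathbb R^d;L_2(\mathcal M))$, supported in $2I$, such that
$$\|\partial^\gamma a_I(x)\|_2\le2^{k(|\gamma|-\alpha)}\quad(|\gamma|\le K),\qquad \int x^\gamma a_I\,dx=0\quad(|\gamma|\le L,\text{ if }k\ge1).$$
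An *atom* is a sum $g=\sum_{I\subset Q}\beta_Ia_I$ of subatoms with scalar coefficients, where $Q\in\mathcal D$ and, for some projection $e\in\mathcal M$ with $0<\tau(e)<\infty$,
$$a_I=a_Ie\ \text{ for all }I,\qquad \sum_I|I||\beta_I|^2\le(|Q|\tau(e))^{1-2/p}.$$

**Theorem B.** Let $0<p\le1$ and $\alpha\in\mathbb R$. The series defining an atom $g$ converges in $F$, and
$$\|g\|_F\lesssim1,\qquad\Big\|\Big(\int|J^\alpha g|^2dx\Big)^{1/2}\Big\|_{L_p(\mathcal M)}\lesssim|Q|^{1/2-1/p},\tag{2}$$
where $J^\alpha$ is the Bessel potential. Every $f\in F$ is a sum $\sum_n\mu_ng_n$ of atoms, convergent in $F$, and $\|f\|_F^p\approx\inf\sum_n|\mu_n|^p$.

Now let $\tau(1)=1$, and let $(\mathcal M_n)_{n\ge1}$ be a filtration with conditional expectations $\mathcal E_n$ and $\mathcal E_0=\mathcal E_1$. The space $\mathsf h_p^c$ is the completion of the finite bounded martingales for the quasi-norm $\|(\sum_n\mathcal E_{n-1}|dx_n|^2)^{1/2}\|_p$. Following [BCPY], $a\in L_2(\mathcal M)$ is a *$(p,2)_c$-atom* if, for some $n$ and some projection $e\in\mathcal M_n$,
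$$\mathcal E_na=0,\qquad a=ae,\qquad\|a\|_2\le\tau(e)^{1/2-1/p}.$$

**Theorem C.** Let $0<p<1$. Every $x\in\mathsf h_p^c$ is a sum $\sum_n\mu_na_n$, convergent in $\mathsf h^c_p$, where each $a_n$ is a $(p,2)_c$-atom or lies in the unit ball of $L_p(\mathcal M_1)$. Moreover $\|x\|_{\mathsf h_p^c}^p\approx\inf\sum_n|\mu_n|^p$.

All constants are independent of $\mathcal M$. The two new tools are a Peetre-type inequality for all $p>0$ (Theorem 3) and a logarithmic estimate for Cuculescu's projections (Lemma 4).

## 2. Conventions

We use the standard properties of noncommutative $L_r$-spaces, $r>0$ [FK]. These are Hölder's inequality, subadditivity of $\|\cdot\|_r^{\min(r,1)}$, monotonicity and monotone convergence for positive operators, and Fatou's lemma for convergence in measure.

Since $L_p(\mathcal M)$ need not be locally convex, we first give a meaning to integrals.

**Lemma 1.** Every $f\in\mathcal S_p'$ can be written $f=vb$, where $v$ is an $\mathcal M$-valued tempered distribution and $b\ge1$ is a fixed $\tau$-measurable operator.

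*Proof.* Let $(h_n)_{n\in\mathbb N_0^d}$ be the Hermite functions. By continuity, $f(h_n)=y_n+z_n$ with $\|y_n\|_{\bar p}+\|z_n\|_\infty$ of polynomial growth. For large $M$, the series in $b^2=1+\sum_n\langle n\rangle^{-2M}|y_n|^2$ converges in $L_{\bar p/2}$. Then $\|f(h_n)b^{-1}\|_\infty\le\langle n\rangle^M+\|z_n\|_\infty$. Take $v(\phi)=\sum_n\langle\phi,h_n\rangle f(h_n)b^{-1}$. ∎

Hence Schwartz convolutions of elements of $\mathcal S'_p$, and elements with compact spectrum, are functions $u=vb$ with $v$ norm-continuous and of polynomial growth. Finitely many such functions admit the common factor $b=(\sum b_i^2)^{1/2}$.

Over bounded sets, define $\int ku=(\int kv)b$ and $\int\rho|u|^2=b(\int\rho|v|^2)b$. These do not depend on the factorization, as one sees by cutting with projections of small cotrace on which both factors are bounded.

We define $[u]_p$ and $[u]_{p,\omega}$ as suprema over truncations to finitely many $j$ and bounded domains of integration. Being suprema of column quasi-norms, they satisfy the $\bar p$-triangle inequality. We often use the operator Cauchy–Schwarz inequality, valid for a scalar weight $\rho$ and an $\mathcal M$-valued $k$:
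$$\Big|\int ku\Big|^2\le\int\|k\|^2\rho^{-1}\cdot\int\rho|u|^2.\tag{3}$$

*Localization.* Let $\mathcal P_b$ be the set of finite-trace projections lying under some $1_{[1,n]}(b)$. This set increases to $1$. For $X\ge0$ we have $\|eXe\|_r=\|X^{1/2}eX^{1/2}\|_r$. Therefore
$$[u]_p=\sup_{e\in\mathcal P_b}[ue]_p,\qquad[u]_{p,\omega}=\sup_{e\in\mathcal P_b}[ue]_{p,\omega}.\tag{4}$$
The functions $|u_je|^2$ are norm-continuous with values in the finite algebra $e\mathcal Me$.

Put $P_j(x)=2^{jd}\langle2^jx\rangle^{-\lambda}$, where $\lambda$ will be specified. Mei's maximal theorem [Me] (see also [HLW]) states the following. For $1<q\le\infty$ and $h\in L_q(\mathcal N)_+$, all ball averages of $h$ are dominated by a single operator of $L_q$-norm $\lesssim\|h\|_q$. By duality,
$$\Big\|\sum_jP_j*a_j\Big\|_r\lesssim\Big\|\sum_ja_j\Big\|_r\qquad(a_j\ge0,\ 1\le r<\infty,\ \lambda>d).\tag{5}$$

For $\sigma>d/2$ and $R\ge1$, Young's inequality and scaling give
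$$\|mn\|_{H^\sigma}\lesssim\|m\|_{H^\sigma}\|n\|_{H^\sigma},\qquad\|m(R\cdot)\|_{H^\sigma}\le R^{\sigma-d/2}\|m\|_{H^\sigma}.\tag{6}$$

## 3. A Peetre-type inequality

Suppose $\tau$ is finite, $0<r\le1$, and $0\le X\le Y$ are invertible in $\mathcal M$. Then
$$r\,\tau\big((Y-X)Y^{r-1}\big)\le\tau(Y^r-X^r)\le\tau\big((Y-X)Y^{r-1}\big).\tag{7}$$
Indeed, $t\mapsto t^{r-1}$ is operator decreasing. The left inequality follows by differentiating $\tau((X+s(Y-X))^r)$. The right one is $\tau(XY^{r-1})\le\tau(X^r)$.

The next lemma combines trace telescoping, as used for martingales in [BCPY, CRX], with the summation over finer scales of [ST, Ry].

**Lemma 2.** Let $\tau$ be finite, $0<r\le1$, and $\lambda,N>d/r$. Let $a_k:\mathbb R^d\to\mathcal M_+$ be norm-continuous, with $\sum_{k\ge0}2^{-Nk}\int\|a_k(y)\|\langle y\rangle^{-\lambda}dy<\infty$. Put
$$B_j=\sum_{k\ge j}2^{-N(k-j)}P_j*a_k.$$
Suppose that $\sum_{i\le j}a_i\le C_0\sum_{i\le j}B_i$ for all $j$, where $C_0\ge1$. Then
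$$\sup_J\int\tau\Big(\Big(\sum_{j\le J}B_j\Big)^r\Big)dx\le C_{d,r,\lambda,N}\,C_0^{1-r}\sup_J\int\tau\Big(\Big(\sum_{j\le J}a_j\Big)^r\Big)dx.$$

*Proof.* Let $w=\delta\langle x\rangle^{-\lambda}1$ with $\delta>0$. Put $S_j=w+\sum_{i\le j}a_i$ and $T_j=w+\sum_{i\le j}B_i$, with $S_{-1}=T_{-1}=w$. From $\langle x+y\rangle\le\langle x\rangle\langle y\rangle$ we get
$$T_j(y)\le\langle2^j(x-y)\rangle^\lambda T_j(x).$$
For $i\ge j$ we have $P_i\le2^{(i-j)d}P_j$, so $B_i\le2^{(i-j)(N+d)}B_j$. Thus, for $k\ge j$,
$$S_k(y)\le C_0T_k(y)\le\Theta\,T_j(x),\qquad\Theta=2C_0\,2^{(k-j)(N+d)}\langle2^j(x-y)\rangle^\lambda.$$
It follows that $T_j(x)^{r-1}\le\Theta^{1-r}S_k(y)^{r-1}$. By the right half of (7) and Tonelli's theorem,
$$\begin{aligned}\int\tau(T_J^r-w^r)\,dx&\le\sum_{j\le J}\sum_{k\ge j}2^{-N(k-j)}\iint P_j(x-y)\,\tau\big(a_k(y)T_j(x)^{r-1}\big)\,dx\,dy\\
&\le(2C_0)^{1-r}\int\langle x\rangle^{-\lambda r}dx\ \sum_{l\ge0}2^{-l(Nr-d(1-r))}\ \sum_k\int\tau(a_kS_k^{r-1})\,dy.\end{aligned}$$
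The $x$-integral and the sum over $l$ are finite. By the left half of (7) and subadditivity,
$$r\sum_{k\le n}\tau(a_kS_k^{r-1})\le\tau(S_n^r-w^r)\le\tau\Big(\Big(\sum_{k\le n}a_k\Big)^r\Big).$$
Since $\int\tau(w^r)\,dx=O(\delta^r)$, letting $\delta\to0$ finishes the proof. ∎

Call a sequence $u$ in $\mathcal S_p'$ *$R$-band-limited* if $\operatorname{supp}\hat u_j\subset\{|\xi|\le R2^j\}$ for all $j$.

**Theorem 3.** Let $0<p<\infty$, $\lambda>2d/\min(p,2)$ and $R\ge1$. If $u$ is $R$-band-limited, then
$$\Big\|\Big(\sum_jP_j*|u_j|^2\Big)^{1/2}\Big\|_p\le C_{d,p,\lambda}\,R^{d(1/p-1/2)_+}[u]_p.$$

*Proof.* For $p\ge2$ this is (5). Let $p<2$. We may assume that only finitely many $u_j$ are nonzero, with a common factor $b$.

Take $e\in\mathcal P_b$ and $0<\delta\le1$. Take $\eta\in\mathcal S$ with spectrum in the unit ball and $|\eta|\le1=\eta(0)$. The function $w_j=\eta(\delta\cdot)u_je$ is bounded and has spectrum in $\{|\xi|\le2R2^j\}$. It is therefore reproduced by convolution with a Schwartz kernel at that scale, and (3) gives
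$$|w_j|^2\lesssim R^dP_j*|w_j|^2.$$
Apply Lemma 2 in $e\mathcal Me$ with $a_j=|w_j|^2$, $r=p/2$ and $C_0\approx R^d$. This proves the inequality for $w$, and $[w]_p\le[u]_p$. Let $\delta\to0$ in each truncation of the left side, and then use (4). ∎

We record three consequences, for fixed $R$ and $[u]_p<\infty$. Put $A_j=P_j*|u_j|^2$. Since $A_j(x+y)\le\langle2^jy\rangle^\lambda A_j(x)$, the operator $A_j(x)\in L_{p/2}(\mathcal M)$ exists for every $x$.

First, (3) gives
$$\langle2^jy\rangle^{-\lambda}|u_j(x+y)|^2\lesssim A_j(x)\qquad\text{for all }x,y.$$
So $A_j$ plays the role of the squared Peetre maximal function.

Second, it follows that
$$|u_j(x_I)|^2+|I|^{-1}\int_I|u_j|^2\lesssim A_j(x)\qquad(x\in I\in\mathcal D_j).\tag{8}$$

Third, apply (3) with $\rho=P_j(x-\cdot)$ and integrate over $x\in[0,1]^d$. Theorem 3 for a one-term sequence gives
$$\|u_j(\phi)\|_{L_p(\mathcal M)}\lesssim2^{j\lambda/2}\|\langle\cdot\rangle^{\lambda/2}\phi\|_2\,\|u_j\|_{L_p(\mathcal N)}\qquad(\phi\in\mathcal S).\tag{9}$$

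By (9), an $L_p(\mathcal N)$-Cauchy sequence with spectra in a fixed ball converges as distributions, and hence pointwise. So these band-limited functions form a closed subspace of $L_p(\mathcal N)$.

Apply (9) to each term of $f(\phi)=\sum_j(\Delta_jf)(\tilde\varphi_j(-D)\phi)$. This shows that $\|f(\phi)\|_p$ is at most $\|f\|_F$ times a Schwartz seminorm of $\phi$. Thus $F$ embeds continuously in the $L_p(\mathcal M)$-valued distributions, and Fatou's lemma shows that $F$ is complete.

## 4. A logarithmic estimate for Cuculescu's projections

Let $\mathcal A_1\subset\dots\subset\mathcal A_N$ be unital von Neumann subalgebras of a semifinite algebra $(\mathcal A,\tau)$. Let $a_n\in L_1(\mathcal A)_+$ be affiliated with $\mathcal A_n$. Put
$$T_n=\sum_{k\le n}a_k,\qquad T_0=0,\qquad\Lambda(X)=\tau\log(1+X).$$

We use Cuculescu's projections [Cu]. Their usual estimate involves $\tau(T_N)$, which is too large for our purpose. We replace it by $\Lambda(T_N)$. This was suggested by the determinant potential used in online row sampling [CMP].

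**Lemma 4.** For each $t>0$ there are projections $1=q_0\ge q_1\ge\dots\ge q_N$ with $q_n\in\mathcal A_n$ and
$$\tau(1-q_N)\le2\Lambda(T_N/t),\qquad\sum_n\tau(q_na_n)\le2t\Lambda(T_N/t).$$

*Proof.* By scaling, take $t=1$. For bounded $X,Y\in L_1^+$ and $X_s=X+s(Y-X)$,
$$\Lambda(Y)-\Lambda(X)=\int_0^1\tau\big((Y-X)(1+X_s)^{-1}\big)ds.\tag{10}$$
By spectral truncation, $\Lambda$ is therefore Lipschitz on all of $L_1^+$.

For a projection $q$ and bounded $Z\ge0$, we have $q(1+qZq)^{-1}q\le(1+Z)^{-1}$. To see this, restrict $\eta$ to the range of $q$ in the formula
$$\langle(1+Z)^{-1}\xi,\xi\rangle=\sup_\eta\big(2\operatorname{Re}\langle\xi,\eta\rangle-\langle(1+Z)\eta,\eta\rangle\big).$$
Combining this with (10), and approximating $X$ and $Y-X$ in $L_1^+$, we obtain
$$\Lambda(qYq)-\Lambda(qXq)\le\Lambda(Y)-\Lambda(X)\qquad(0\le X\le Y\in L_1).\tag{11}$$

Define inductively $Y_n=q_{n-1}T_nq_{n-1}$ and $q_n=q_{n-1}-1_{(1,\infty)}(Y_n)$. Then $q_nT_nq_n=Y_n1_{[0,1]}(Y_n)\le1$. Functional calculus and (11) give
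$$(\log2)\,\tau(q_{n-1}-q_n)+\Lambda(q_nT_nq_n)\le\Lambda(Y_n)\le\Lambda(q_{n-1}T_{n-1}q_{n-1})+\Lambda(T_n)-\Lambda(T_{n-1}).$$
Summing over $n$ proves the first estimate.

Since $0\le q_nT_{n-1}q_n\le q_nT_nq_n\le1$, (10) and (11) give
$$\tfrac12\tau(q_na_n)\le\Lambda(q_nT_nq_n)-\Lambda(q_nT_{n-1}q_n)\le\Lambda(T_n)-\Lambda(T_{n-1}).$$
Summing proves the second. ∎

**Lemma 5.** Let $0<p\le1$ and $T_N\in L_{p/2}$. Let $x_n\in L_2(\mathcal A)$ satisfy $\tau(|x_n|^2z)=\tau(a_nz)$ for all $z\in\mathcal A_n$. Then there are projections $\pi_k^m\in\mathcal A_k$ and $e_n^m\in\mathcal A_n$, for $m\in\mathbb Z$, such that the elements $x_n^{m,k}=x_ne_n^{m+1}\pi_k^m$ ($k\le n$) satisfy
$$x_n=\sum_m\sum_{k\le n}x_n^{m,k}\ \text{ in }L_2,\qquad\sum_{m,k}\tau(\pi_k^m)^{1-p/2}\Big(\sum_{n\ge k}\|x_n^{m,k}\|_2^2\Big)^{p/2}\le C_p\,\tau(T_N^{p/2}).$$

*Proof.* Let $r=p/2$, and let $q_n^i$ be the projections of Lemma 4 for $t=2^i$. Put
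$$e_n^m=\bigwedge_{i\ge m}q_n^i,\qquad\pi_k^m=e_{k-1}^m-e_k^m,\qquad\gamma_m=2\sum_{i\ge m}\Lambda(2^{-i}T_N).$$
The projections $e_n^m$ decrease in $n$ and increase in $m$. Since $0<r<1$, we have $\sum_{i\in\mathbb Z}2^{ir}\log(1+2^{-i}s)\lesssim s^r$ for $s\ge0$. Hence
$$\sum_m2^{mr}\gamma_m\lesssim\tau(T_N^r).\tag{12}$$
By Lemma 4 and the orthogonality of the $\pi_k^m$ for fixed $m$,
$$\sum_k\tau(\pi_k^m)=\tau(1-e_N^m)\le\gamma_m,\qquad\sum_k\sum_{n\ge k}\|x_n^{m,k}\|_2^2\le\sum_n\|x_ne_n^{m+1}\|_2^2\le2^{m+1}\gamma_m.$$
Hölder's inequality in $k$, followed by (12), gives the asserted estimate.

Finally, $\sum_{k\le n}x_n^{m,k}=x_n(e_n^{m+1}-e_n^m)$, which telescopes in $m$. As $m\to\infty$, $\gamma_m\to0$, so $e_n^m\uparrow1$. As $m\to-\infty$, $\|x_ne_n^{m+1}\|_2^2\le2^{m+1}\gamma_m\to0$ by (12). ∎

**Proof of Theorem C.** The conditioned square function of an atom $a$ is supported under $e$ and has $L_2$-norm $\|a\|_2$. Hölder's inequality gives $\|a\|_{\mathsf h_p^c}\le1$. This proves one inequality.

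Conversely, let $x\in\mathcal M_{N+1}$. Apply Lemma 5 with $\mathcal A_n=\mathcal M_n$, $x_n=dx_{n+1}$ and $a_n=\mathcal E_n|dx_{n+1}|^2$. The sum
$$y^{m,k}=\sum_{n\ge k}dx_{n+1}e_n^{m+1}\pi_k^m$$
consists of martingale differences. It satisfies $\mathcal E_ky^{m,k}=0$ and $y^{m,k}=y^{m,k}\pi_k^m$. So it is an atom multiplied by $\mu_{m,k}=\tau(\pi_k^m)^{1/p-1/2}\|y^{m,k}\|_2$. By Lemma 5 and orthogonality,
$$x=\mathcal E_1x+\sum_{m,k}y^{m,k},\qquad\|\mathcal E_1x\|_p^p+\sum_{m,k}\mu_{m,k}^p\lesssim\|x\|_{\mathsf h_p^c}^p.$$
The series converges in $L_2$, hence in $\mathsf h_p^c$. A general $x$ is a series of finite bounded martingales $x^i$ with $\sum_i\|x^i\|^p\le2\|x\|^p$. Decompose each of them. ∎

We also need a dyadic version. Let $\mathbf f_p$ be the space of families $s=(s_I)_{I\in\mathcal D}$ in $L_p(\mathcal M)$ with
$$\|s\|_{\mathbf f_p}=\Big\|\Big(\sum_I|s_I|^21_I\Big)^{1/2}\Big\|_p<\infty.$$
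Finite truncations of $s$ converge to $s$, by monotone convergence. A *sequence atom* is a finitely supported family $t$ such that, for some $Q\in\mathcal D$ and some nonzero finite-trace projection $e$,
$$t_I=0\text{ unless }I\subset Q,\qquad t_I=t_Ie,\qquad\sum_I|I|\|t_I\|_2^2\le(|Q|\tau(e))^{1-2/p}.$$
By Hölder's inequality, $\|t\|_{\mathbf f_p}\le1$.

**Corollary 6.** Let $0<p\le1$. Every $s\in\mathbf f_p$ equals $\sum_n\mu_nt^n$ in $\mathbf f_p$, where the $t^n$ are sequence atoms supported in $\operatorname{supp}s$ and $\sum_n|\mu_n|^p\lesssim\|s\|_{\mathbf f_p}^p$.

*Proof.* By the same series argument, we may assume that $s$ is finitely supported with entries in $L_2\cap L_p$. Apply Lemma 5 in $\mathcal N$, with indices starting at $0$, to
$$\mathcal A_j=\ell_\infty(\mathcal D_j)\bar\otimes\mathcal M,\qquad x_j=\sum_{I\in\mathcal D_j}s_I1_I,\qquad a_j=|x_j|^2.$$
Write $\pi_k^m=\sum_{Q\in\mathcal D_k}1_Q\otimes\pi_Q^m$. For each $Q\in\mathcal D_k$, the family $(1_Qx_j^{m,k})_{j\ge k}$ corresponds to a sequence atom multiplied by
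$$(|Q|\tau(\pi_Q^m))^{1/p-1/2}\Big(\sum_j\|1_Qx_j^{m,k}\|_2^2\Big)^{1/2}.$$
Hölder's inequality in $Q$ bounds the sum of the $p$-th powers of these numbers by the sum in Lemma 5. ∎

## 5. Fourier multipliers

We begin with three elementary estimates. Let $0<p\le1$, $\sigma>\sigma(p)$, $Q\in\mathcal D_\nu$, and $W_Q(x)=\langle2^\nu(x-x_Q)\rangle^\sigma$. If $u_j=u_je$ for all $j$, and $G$ is a scalar function, Hölder's inequality gives
$$[u]_p\le\tau(e)^{\frac1p-\frac12}\Big\|\Big(\sum_j\|u_j(\cdot)\|_{L_2(\mathcal M)}^2\Big)^{1/2}\Big\|_{L_p(\mathbb R^d)},\qquad\|G\|_p\lesssim|Q|^{\frac1p-\frac12}\|W_QG\|_2.\tag{13}$$
If $j\ge\nu$ and $h,\theta$ are scalar functions with $\operatorname{supp}\theta\subset Q$, then
$$\big\|W_Q\cdot\big(2^{jd}h(2^j\cdot)*\theta\big)\big\|_2\lesssim\|\langle\cdot\rangle^\sigma h\|_2\|\theta\|_2.\tag{14}$$
To prove (14), rescale so that $Q=[0,1)^d$ and $j\ge0$. For $y\in Q$ we have $\langle x\rangle^\sigma\lesssim1+|x-y|^\sigma$. So the left side is at most a constant times
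$$\|h\|_1\|\theta\|_2+2^{j(d/2-\sigma)}\||\cdot|^\sigma h\|_2\|\theta\|_1.$$
Since $\sigma>d/2$, this gives (14).

**Theorem 7.** Let $0<p<\infty$, $\sigma>\sigma(p)$ and $R>0$. For $R$-band-limited $u$ and $\mathcal M$-valued symbols $m_j$ acting on the left,
$$[(m_j(D)u_j)_j]_p\le C_{d,p,\sigma}\sup_j\|m_j(R2^j\cdot)\|_{H^\sigma}\,[u]_p.$$

We prove this for $m_j\in\mathcal S\otimes\mathcal M$. For general symbols in $H^\sigma$, $m_j(D)u_j$ is then defined by continuity. It is again band-limited by §3, and $n(D)m(D)=(nm)(D)$ by (6).

*Proof.* For $p\ge2$, take $\lambda=2\sigma$ after dilating to $R=1$. Then (3) and (5) give the estimate for all sequences, band-limited or not. The adjoint operator has symbols $m_j^*$, so duality gives the range $1<p<2$.

Let $p\le1$. By dilation and (6), we may assume $R=1/4$ and $\|m_j(2^j\cdot)\|_{H^\sigma}\le1$. Let $\kappa_j$ be the inverse Fourier transform of $m_j(2^j\cdot)$. Take $\psi\in\mathcal S$ with $\hat\psi=1$ near $\{|\xi|\le1/4\}$ and $\operatorname{supp}\hat\psi\subset\{|\xi|<1/2\}$. Put $h_j=\kappa_j*\psi$, and $s_I=u_j(x_I)$ for $I\in\mathcal D_j$.

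The sampling theorem, applied to the $\mathcal M$-valued factor of $u_j$, gives
$$m_j(D)u_j(x)=\sum_{I\in\mathcal D_j}h_j(2^j(x-x_I))s_I=:(\mathcal Ts)_j(x),$$
with convergence in measure for every $x$. By (8) and Theorem 3, $\|s\|_{\mathbf f_p}\lesssim[u]_p$. By Corollary 6, applied to finite truncations of $s$, and Fatou's lemma, it suffices to show $[\mathcal Tt]_p\lesssim1$ for a sequence atom $t$.

Let $t$ be associated with $Q\in\mathcal D_\nu$ and $e$. Put
$$\theta_j=\sum_{I\in\mathcal D_j}\|t_I\|_21_I,\qquad h_j^\#(x)=\sup_{y\in[0,1]^d}\|h_j(x+y)\|.$$
The function $h_j^\#$ is dominated by the convolution of $\|\kappa_j(\cdot)\|$ with a fixed rapidly decreasing function. Hence $\|\langle\cdot\rangle^\sigma h_j^\#\|_2\lesssim1$. Moreover,
$$\|(\mathcal Tt)_j(x)\|_2\le\big(2^{jd}h_j^\#(2^j\cdot)*\theta_j\big)(x),$$
and $\theta_j=0$ for $j<\nu$. Now (13) and (14) give
$$[\mathcal Tt]_p\lesssim(|Q|\tau(e))^{1/p-1/2}\Big(\sum_j\|\theta_j\|_2^2\Big)^{1/2}\le1.\qquad∎$$

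## 6. Proof of Theorem A

We apply Theorems 3 and 7 in $B(\mathbb C\oplus H)\bar\otimes\mathcal M$. Here $\mathcal M$ is identified with a corner, and vectors of $H$ with operators $\mathbb C\to H$.

**Upper bounds.** Let $f\in F$. Put $u_{j,k}=2^{j\alpha}(m_j\tilde\varphi_k)(D)\Delta_kf$, with $u_{j,k}=0$ for $k<0$, and $U^l=(u_{j,j+l})_j$. Set
$$c_l=2^{-l(\alpha-\alpha_0)}\quad(l\ge0),\qquad c_l=2^{l(\alpha_1-\alpha)}\quad(l<0).$$
Apply Theorem 7 to $(2^{k\alpha}\Delta_kf)_k$, with symbols $2^{-l\alpha}m_{k-l}\tilde\varphi_k$ for $k\ge l$. Then apply Theorem 3 to $U^l$, which is $2^{l_++1}$-band-limited. We get
$$[U^l]_p\lesssim c_l\|f\|_F,\qquad[U^l]_{p,\omega}\lesssim2^{l_+d(1/p-1/2)_+}c_l\|f\|_F.\tag{15}$$
Sum the $\bar p$-th powers. The sequences $V^M=\sum_{l\le M}U^l$ converge in the respective quasi-norms, and the upper bounds in (a) and (b) follow.

For Schwartz symbols, the $\mathcal M$-valued factors of $V^M_j$ converge locally uniformly to that of the ordinary convolution $2^{j\alpha}m_j(D)f$. By Fatou's lemma, the two meanings of $Uf$ agree.

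**Lower bound in (a).** We use the absorption scheme of [Tr, XX]. Decrease $\sigma>\sigma(p)$ so that $\sigma-d/2<\alpha-\alpha_0$. This is possible because $\sigma(p)-d/2=d(1/p-1)_+$.

Put $n_j=\varphi_jm_j^*/\|m_j\|_H^2$, so that $n_jm_j=\varphi_j$. We claim that
$$\sup_j\|n_j(2^j\cdot)\|_{H^\sigma}<\infty.\tag{16}$$
The functions $w_j=(m_j\tilde\varphi_j)(2^j\cdot)$ are bounded in $H^\sigma$. Choose a smooth $G$ with $G(0)=0$ and $G(t)=1/t$ for $t\ge A^{-2}$. Then
$$n_j(2^j\cdot)=\varphi_j(2^j\cdot)\,G(w_j^*w_j)\,w_j^*.$$
For $\sigma>d/2$, composition with such a $G$ preserves bounded sets of real-valued $H^\sigma$ functions [BCD, §2.8]. Together with (6), this proves (16).

For $M\ge1$, the sequence $V^M$ is $2^{M+1}$-band-limited and $n_j(D)V_j^M=2^{j\alpha}\Delta_jf$. By Theorem 7, (6), (16) and (15),
$$\|f\|_F\lesssim2^{M(\sigma-d/2)}[V^M]_p\lesssim2^{M(\sigma-d/2)}\big([Uf]_p+2^{-M(\alpha-\alpha_0)}\|f\|_F\big),$$
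with constants independent of $M$. For large $M$ the last term is absorbed.

**Lower bound in (b).** Choose $\rho\in C_c^\infty(\{|y|<c\})$ with $|\hat\rho|\ge1/2$ on $\{|\xi|\le2\}$. The symbols $m_j'=\hat\rho(2^{-j}\cdot)m_j$ again satisfy (1). By (3),
$$[(\hat\rho(2^{-j}D)v_j)_j]_p\lesssim[v]_{p,\omega}.\tag{17}$$
Take $v=V^M$, let $M\to\infty$, and apply (a) to $(m_j')$.

**Part (c).** By (17), after replacing $m_j$ with $m_j'$ if necessary, we may assume $[u]_p<\infty$ for $u=Uf$. Now (16) holds for every $\sigma$. Since $2^{j\alpha}\Delta_jf=n_j(D)u_j$, (3) gives, for every $\lambda$,
$$|2^{j\alpha}\Delta_jf|^2\lesssim P_j*|u_j|^2.\tag{18}$$
For $p\ge2$ we conclude by (5).

Let $r=p/2<1$. Write $f=vb$, take $e\in\mathcal P_b$, and put $a_k=|u_ke|^2$. The distribution $v$ has finite order. By (1), each Schwartz seminorm of $m_k$ grows at most exponentially in $k$. Therefore
$$\|a_k(x)\|\le C_e2^{kn}\langle x\rangle^n,$$
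with $n$ independent of $e$.

Fix $\lambda,N>\max(n+d,d/r)$. Then the integrability hypothesis of Lemma 2 holds. Use (1) with $\sigma=\lambda/2$ and $\alpha_0=\alpha-N-d$. We have
$$u_j=\sum_ku_{j,k},\qquad u_{j,k}=2^{(j-k)\alpha}(m_j\tilde\varphi_kn_k)(D)u_k.$$
By (3) and (6), $|u_{j,k}e|^2\lesssim c_{k-j}^2P_k*a_k$. Apply Cauchy–Schwarz in $k$, and use $P_k\le2^{(k-j)d}P_j$ for $k\ge j$. With $B_j$ as in Lemma 2, this gives
$$a_j\lesssim\sum_kc_{k-j}P_k*a_k\le\sum_{k<j}c_{k-j}B_k+B_j.$$
Hence $\sum_{i\le j}a_i\le C_0\sum_{i\le j}B_i$, with $C_0$ independent of $e$. Lemma 2 and (18), applied to $fe$, give $\|fe\|_F\le C[u]_p$ uniformly in $e$. By (4), $f\in F$. ∎

## 7. Proof of Theorem B

**Estimates for atoms.** Consider first a finite sum $g=\sum_{I\subset Q}\beta_Ia_I$ with $a_I=a_Ie$ and $Q\in\mathcal D_\nu$. Put
$$\theta_k=\sum_{I\in\mathcal D_k}|\beta_I|1_I,\qquad E^2=\sum_k\|\theta_k\|_2^2=\sum_I|I||\beta_I|^2,\qquad G_j(x)=2^{j\alpha}\|\Delta_jg(x)\|_2.$$
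Fix $\sigma>\sigma(p)$ and $\lambda>\sigma+d/2$, so that $\lambda>d/p$.

We use the standard Taylor estimates for scalar smooth atoms [FJ], applied to the scalar products of $a_I$ with unit vectors of $L_2(\mathcal M)$. They use the smoothness of $a_I$ when $j\ge k$ and its moments when $j<k$. For $I\in\mathcal D_k$ they read
$$2^{k\alpha}\|\Delta_ja_I(x)\|_2\lesssim\begin{cases}2^{-(j-k)K}\langle2^k(x-x_I)\rangle^{-\lambda},&j\ge k,\\2^{-(k-j)(L+1+d)}\langle2^j(x-x_I)\rangle^{-\lambda},&j<k.\end{cases}$$
Summing over $I$ gives
$$G_j\lesssim\sum_{k\le j}2^{-(j-k)(K-\alpha)}P_k*\theta_k+\sum_{k>j}2^{-(k-j)(L+1+\alpha)}P_j*\theta_k.\tag{19}$$
Both exponents $K-\alpha$ and $L+1+\alpha$ are positive, and $\theta_k=0$ for $k<\nu$.

For $j\ge\nu$, (14) and Young's inequality on $\mathbb Z$ give $\sum_{j\ge\nu}\|W_QG_j\|_2^2\lesssim E^2$.

For $j<\nu\le k$ we have $P_j*\theta_k\lesssim\|\theta_k\|_1P_j(\cdot-x_Q)$. Hence
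$$\|P_j*\theta_k\|_p\lesssim2^{(\nu-j)d(1/p-1)}|Q|^{1/p-1/2}E.$$
Since $L+1+\alpha>d(1/p-1)$, (19) gives $\sum_{j<\nu}\|G_j\|_p^p\lesssim(|Q|^{1/p-1/2}E)^p$.

Combining the two ranges with (13), we obtain
$$\|g\|_F\lesssim(|Q|\tau(e))^{1/p-1/2}E.$$
Also, Plancherel's theorem and (19) give $\|J^\alpha g\|_{L_2(\mathcal N)}^2\approx\sum_j\|G_j\|_2^2\lesssim E^2$. By Hölder's inequality,
$$\Big\|\Big(\int|J^\alpha g|^2\Big)^{1/2}\Big\|_p\lesssim\tau(e)^{1/p-1/2}E.$$
Applied to differences of partial sums, these bounds show that infinite sums converge. They prove (2), and therefore $\|\sum_n\mu_ng_n\|_F^p\lesssim\sum_n|\mu_n|^p$.

**Decomposition.** As in [FJ], choose $\eta_0\in C_c^\infty(\{|x|<1/2\})$ with $\hat\eta_0\ne0$ on $\{|\xi|\le2\}$. Define $\eta$ by $\hat\eta=|\xi|^{2L+2}\hat\eta_0$, and put $\eta_j=2^{jd}\eta(2^j\cdot)$ for $j\ge1$.

For $f\in F$ put $w_j=2^{j\alpha}(\varphi_j/\hat\eta_j)(D)f$. The upper bound in §6 uses only the first condition in (1), so $[w]_p\lesssim\|f\|_F$. In the sense of distributions,
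$$f=\sum_j\sum_{I\in\mathcal D_j}2^{-j\alpha}\int_I\eta_j(\cdot-y)w_j(y)\,dy.\tag{20}$$
For $I\in\mathcal D_j$ let $s_I=(|I|^{-1}\int_I|w_j|^2)^{1/2}$. By (8) and Theorem 3, $\|s\|_{\mathbf f_p}\lesssim\|f\|_F$.

For $\phi\in L_2(I)$, (3) gives $|\int_I\phi w_j|^2\le|I|\|\phi\|_2^2s_I^2$. So there is a unique $\Gamma_I(\phi)\in\mathcal M$, with right support under the support of $s_I$, such that
$$\int_I\phi w_j=\Gamma_I(\phi)s_I.$$
It satisfies $\|\Gamma_I(\phi)\|\le|I|^{1/2}\|\phi\|_2$, and $\Gamma_I$ is linear by uniqueness.

Put $\zeta_I(x)=2^{-j\alpha}\Gamma_I(\eta_j(x-\cdot))$. This is a smooth $\mathcal M$-valued function supported in $2I$, with $\|\partial^\gamma\zeta_I(x)\|\lesssim2^{j(|\gamma|-\alpha)}$. For $j\ge1$ its moments of order at most $L$ vanish, because those of $\eta_j$ do.

For finitely supported $t\in\mathbf f_p$ define $\mathcal Vt=\sum_I\zeta_It_I$. If $t$ is a sequence atom, then $\mathcal Vt$ is a fixed multiple of an atom: take $\beta_I=\|t_I\|_2$ and $a_I=\zeta_It_I/(C\|t_I\|_2)$.

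Each map $t_I\mapsto\zeta_It_I$ is continuous from $L_p(\mathcal M)$ into distributions. Corollary 6 and (2) therefore give $\|\mathcal Vt\|_F\lesssim\|t\|_{\mathbf f_p}$ for all finitely supported $t$. So $\mathcal V$ extends to a bounded map $\mathbf f_p\to F$, and (20) says that $\mathcal Vs=f$.

Finally, write $s=\sum_n\mu_nt^n$ by Corollary 6. Then $f=\sum_n\mu_n\mathcal Vt^n$ in $F$, with $\sum_n|\mu_n|^p\lesssim\|f\|_F^p$. ∎

## 8. Comparison with [XX], and sharpness

**The kernels of [XX].** Let $\Phi^{(0)}$ and $\Phi$ be continuous scalar functions, nonzero on $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$ respectively. Assume $\Phi^{(0)}\varphi_0\in H^\sigma$ and
$$\|\Phi^{(0)}(t\cdot)\varphi\|_{H^\sigma}+\|\Phi(t\cdot)\varphi\|_{H^\sigma}\lesssim t^{\alpha_0}\ \ (t\ge1),\qquad\|\Phi(t\cdot)\varphi_0\|_{H^\sigma}\lesssim t^{\alpha_1}\ \ (0<t\le1).$$
Then $m_0=\Phi^{(0)}$ and $m_j=\Phi(2^{-j}\cdot)$ satisfy (1).

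Condition (1) also holds if, for $j\ge1$, we take $m_j(\xi)(s)=s^{-\alpha}\Phi(2^{-j}s\xi)$ in $H=L_2([1,2],ds/s)$. Under the restrictions of Theorem A(a), this choice gives
$$\|f\|_F\approx\|\Phi^{(0)}(D)f\|_p+\Big\|\Big(\int_0^1\varepsilon^{-2\alpha}|\Phi(\varepsilon D)f|^2\frac{d\varepsilon}\varepsilon\Big)^{1/2}\Big\|_p.$$
The continuous Lusin function lies between the cases $\omega=1_{B(0,1)}$ and $\omega=1_{B(0,2)}$ of (b).

The hypotheses of [XX, Theorem 4.1] imply the conditions above for some $\sigma>d/2$. Only the last condition needs comment. For $t\le1/2$,
$$\Phi(t\xi)\varphi_0(\xi)=t^{\alpha_1}\chi(t\xi)\,|\xi|^{\alpha_1}\varphi_0(\xi),\qquad\chi=\Phi\varphi_0|\cdot|^{-\alpha_1}.$$
Their assumption on $\check\chi$ makes $\chi(t\cdot)$ a uniformly bounded multiplier of $H^\sigma$. Their assumption $\alpha_1\ge0$ gives $|\xi|^{\alpha_1}\varphi_0\in H^\sigma$ for $\sigma$ close to $d/2$.

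**Sharpness.** The following examples are scalar.

1. For $p<1$, Theorems 7 and A(a) fail at $\sigma=\sigma(p)$. The kernel $\kappa=\langle x\rangle^{-d/p}/\log(2+|x|)$ satisfies $\hat\kappa\in H^{\sigma(p)}$ and $\kappa\notin L_p$. Let $f\ge0$ be a nonzero Schwartz function with spectrum in the unit ball. Then $\kappa*f\gtrsim\kappa$. For Theorem A, take $m_0=C\varphi_0(\cdot/2)+\hat\kappa\varphi_0$ with $C$ large, and $m_j=\tilde\varphi_j$ for $j\ge1$.

2. The range of $\lambda$ in Theorem 3 is optimal. If $\lambda\le2d/p$, any nonzero band-limited Schwartz function $u_0$ makes the left side infinite. If $\lambda\le d$, use its dilates $u_0(\delta\cdot)$ with $\delta\to0$.

3. For $p<2$, the number $d(1/p-1/2)$ in Theorem A(b) cannot be lowered. Take $\Phi^{(0)}=1$ and $\Phi=1-\varphi_0(4\cdot)$, so that $\alpha_0=0$. For $f=\check\varphi_k$ with $k$ large, $\|f\|_F\approx2^{k(\alpha+d-d/p)}$. The term $j=1$ alone gives $[Uf]_{p,\omega}\gtrsim2^{kd/2}$. Hence $\alpha\ge d(1/p-1/2)$ is necessary. In particular, [XX, Theorem 4.5], which assumes only $\alpha>\alpha_0$, needs such a restriction when $1\le p<2$.

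**The extra size condition.** For $p=1$, our atoms are sums of atoms of the two kinds in [XX], up to constants and the choice of grid. The second estimate in (2) is the extra condition discussed in [XX, Remark 5.6], and for our atoms it is automatic.

With the $L_1(\mathcal M;L_2^c)$ normalization of subatoms used in [XX], that condition cannot simply be deleted. Take $\alpha=0$ and $\mathcal M=\ell_\infty$ with the counting trace and minimal projections $\delta_k$. Let $h\ne0$ be smooth, supported inside the unit cube $Q$, with vanishing moments up to order $L$. Put
$$g_k=\sum_{I\in\mathcal D_k,\ I\subset Q}h(2^k(\cdot-x_I)),\qquad g=n^{-1/2}\sum_{k=1}^ng_k\otimes\delta_k.$$
Up to a fixed constant, $g$ is a combination of their subatoms with coefficients $n^{-1/2}|I|^{1/2}$, which have $\ell_2$-norm $1$. But the scalar embedding $F_{1,2}^0\subset L_1$ gives
$$\|g\|_{F_1^{0,c}}\gtrsim n^{-1/2}\sum_{k=1}^n\|g_k\|_1\approx n^{1/2}.$$
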